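\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\env}[1]{#1^{\mathsf e}}
\newcommand{\D}{\mathsf D}
\newcommand{\Shift}{\mathsf\Sigma}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\length}{length}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
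\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{itheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}

\title[Gaps and Gorenstein homomorphisms]
{Gaps in Hochschild cohomology and Gorenstein homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a commutative noetherian ring and $\sigma\colon K\to S$ a flat,
Cohen-Macaulay homomorphism essentially of finite type. When the relative
codimension is at most three, it is proved that $\sigma$ is Gorenstein if
and only if $\Ext^n_{S\otimes_KS}(S,S\otimes_KS)$ vanishes for all large $n$.
A run of zeros of specified length suffices, wherever it occurs above the
relative dimension. In any codimension, one non-Gorenstein Golod fiber rules
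out such a run. No condition is placed on the singularities of $K$.
\end{abstract}

\maketitle

\section*{Introduction}

A flat homomorphism is Gorenstein when its fibers are, but the cohomology of
an algebra need not determine that of its fibers. Over a singular base,
nonzero classes on a fiber can cancel in the total space. Any
\emph{vanishing} criterion for the Gorenstein property that is valid over all
bases must therefore rest on classes that no deformation can cancel. This
paper constructs such classes for several families of fibers.

Throughout, $K$ is a commutative noetherian ring and $\sigma\colon K\to S$ is
a flat homomorphism essentially of finite type, with Cohen-Macaulay fibers and
$\Spec S$ connected. Set $\env S=S\otimes_KS$. Choose a factorization
$K\to P\to S$, with $P$ essentially smooth of relative dimension $d$ and
$P\to S$ surjective, and put
\[
g=\grade_PS\qquad\text{and}\qquad t=d-g\,.
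\]
The number $t$ depends only on $\sigma$.

Avramov and Iyengar \cite{AI} prove that if $\sigma$ is Gorenstein, then
$\Ext^n_{\env S}(S,\env S)=0$ for $n\ne t$. They conjecture that vanishing in
a few degrees following $t$ gives the converse, and prove a converse when $K$
is Gorenstein and $S$ is generically Gorenstein. For finite dimensional
algebras over a field, B\"ohmler and Marczinzik \cite{BM} have shown that
vanishing in degree $1$ is not enough. It remains unknown whether vanishing
for all $n>t$, or for all $n\gg0$, is enough. Over a field the first question
is the commutative case of a conjecture of Tachikawa; see \cite{ABS}. Its
noncommutative case fails, by \cite{OA} and \cite[Theorem 1.1]{EM}.

Our first result settles both questions up to relative codimension three.

\begin{itheorem}\label{i:three}
If $g\le3$, then the following conditions are equivalent.
\begin{enumerate}
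\item[\rm(i)] The homomorphism $\sigma$ is Gorenstein.
\item[\rm(ii)] $\Ext^n_{\env S}(S,\env S)=0$ for all $n\gg0$.
\end{enumerate}
When $\dim S$ is finite, they are also equivalent to
\begin{enumerate}
\item[\rm(iii)] $\Ext^n_{\env S}(S,\env S)=0$ for some $\dim S+t+12$
consecutive integers $n>t$.
\end{enumerate}
\end{itheorem}

It is deduced from a statement about a single point of a single fiber. By a
\emph{geometric local fiber} of $\sigma$ over $\fp\in\Spec K$ we mean the local
ring of $S\otimes_Kl$ at an $l$-rational point, where $l$ is a field extension
of $k(\fp)$. For a local ring $R$ we set $\codim R=\edim R-\dim R$.

\begin{itheorem}\label{i:fiber}
Let $R$ be a geometric local fiber of $\sigma$ over $\fp$ that is not
Gorenstein. Assume that one of the following conditions holds.
\begin{enumerate}
\item[\rm(a)] The number $e=\codim R$ is at most $3$.
\item[\rm(b)] The ring $R$ is Golod; in this case set $e=\codim R$.
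\item[\rm(c)] For some system of parameters $\bx$, a minimal generator of the
maximal ideal of $R/(\bx)$ lies in the socle; in this case set
$e=\edim R/(\bx)$.
\end{enumerate}
For every $a>t$ there is then an integer $n$ with
\[
\Ext^n_{\env S}(S,\env S)\ne0
\qquad\text{and}\qquad
a\le n\le a+3e+2+t+\depth K_\fp\,.
\]
\end{itheorem}

Condition (b) covers Cohen-Macaulay rings of minimal multiplicity
\cite[5.2.8]{Av98}. Both theorems are proved in Section~\ref{s:gorenstein}.

When $K$ is a field, the non-vanishing for infinitely many $n$ in cases (a) and
(b) follows from work of Jorgensen \cite{J} and of Avramov, Iyengar, Nasseh,
and Sather-Wagstaff \cite{AINS}; see also \cite{ABS}. Quotients of rings of
minimal multiplicity by regular sequences are treated by Ghosh and
Puthenpurakal \cite{GP}. Rings linked, through flat maps and deformations, to
rings with quasi-decomposable maximal ideal are treated by Nasseh,
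Sather-Wagstaff, and Takahashi \cite{NST}. What is new here is that $K$ is
arbitrary while the hypothesis concerns only a fiber. In particular, the ring
$S$ may have any codimension, and it need not be Cohen-Macaulay.

The classes that resist cancellation come from the next result, which is
contained in Theorem~\ref{t:trace}.

\begin{itheorem}\label{i:trace}
Let $(Q,\fq,k)$ be a local ring of depth zero and $T$ a finite free
$Q$-algebra, such that $R=T\otimes_Qk$ is local with residue field $k$ and
$e=\edim R\ge1$. Let $X$ be a bounded complex of $T$-modules that are finite
free over $Q$.

If a shift of $k$ is a direct summand of $X\otimes_Qk$ in $\D(R)$, then
\[
\Ext^{e+2j}_T(X,X)\ne0\qquad\text{for every}\quad j\ge0\,.
\]
\end{itheorem}

The proof pairs self-extensions with Hochschild homology classes of the form
$dx_1\cdots dx_e\,(df)^{(j)}$, which exist in every deformation of $R$. Its
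ingredients have known sources. The pairing is an elementary form of the trace
underlying the semiregularity map of Buchweitz and Flenner \cite{BF}. Classes
of this kind, detected in $\Tor^R(k,k)$, are used to characterize smoothness
by Avramov and Vigu\'e-Poirrier \cite{AV} and by Avramov and Iyengar
\cite{AI05}. Theorem~\ref{i:trace} also yields the eventual form of the
Auslander--Reiten conjecture for modules flat over the base, when the fiber is
Cohen-Macaulay and Golod; see Corollary~\ref{c:AR}.

These results fall short of Tachikawa's conjecture for commutative rings. We
have neither proved nor disproved it, and each theorem above restricts the
fibers.

\section{Traces of self-extensions}\label{s:traces}

Rings are commutative, and local rings are noetherian. We write $\D(R)$ for
the derived category of a ring or DG algebra $R$, and $\Shift$ for the shift.

\begin{chunk}\label{finite}
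In this section $(Q,\fq,k)$ is a local ring with nonzero socle, and $T$ is a
$Q$-algebra that is finite free as a $Q$-module. The ring $R=T\otimes_Qk$ is
assumed to be local, with residue field $k$ and $e=\edim R\ge1$. An overline
denotes reduction modulo $\fq$.

Choose $x_1,\dots,x_e\in T$ whose images generate the maximal ideal of $R$. By
Nakayama's Lemma, the map $Q[\xi_1,\dots,\xi_e]\to T$ with $\xi_i\mapsto x_i$
is surjective. As $T$ is flat over $Q$, its kernel maps onto the kernel of
$k[\xi]\to R$. Thus it contains polynomials $f_1,\dots,f_c$ whose images
minimally generate the kernel of $k[\xi]_{(\xi)}\to R$. One has $c\ge e\ge1$,
because $R$ is artinian.
\end{chunk}

\begin{theorem}\label{t:trace}
Let $X$ be a bounded complex of $T$-modules that are finite free over $Q$. If
some shift of $k$ is a direct summand of $\overline X$ in $\D(R)$, then for
each $j\ge0$ the $Q$-module $\Ext^{e+2j}_T(X,X)$ contains a $k$-vector space of
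rank $\binom{c+j-1}{j}$.
\end{theorem}

The proof is given at the end of the section. We start with the pairing.

\begin{chunk}\label{pairing}
Let $B$ be the bar resolution of $T$ over $\env T=T\otimes_QT$, so that
$B_n=T^{\otimes(n+2)}$. The complex $B\otimes_TX$ is a free resolution of $X$
over $T$. Hence $\Ext_T(X,X)$ is the cohomology of
\[
E=\Hom_{\env T}(B,\End_QX)\,.
\]
This is a complex of finite free $Q$-modules, and $\overline E$ computes
$\Ext_R(\overline X,\overline X)$.

For $\varphi\in\End_QX$ of degree zero, let $\str(\varphi)$ be the alternating
sum of the traces of its components; set $\str(\varphi)=0$ in other degrees.
Since $\str$ vanishes on graded commutators, the formula
$\varphi\mapsto(b\mapsto\str(b\varphi))$ defines a morphism of complexes of
$\env T$-modules $\End_QX\to\Hom_Q(T,Q)$. It induces a morphism
\[
E\longrightarrow\Hom_{\env T}(B,\Hom_Q(T,Q))
 \cong\Hom_Q(T\otimes_{\env T}B,Q)\,.
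\]
Thus each cycle $w$ of degree $n$ in the Hochschild complex
$T\otimes_{\env T}B$ defines a $Q$-linear form on $E^n$ that vanishes on
coboundaries. We write
\[
\langle-,w\rangle\colon\Ext^n_T(X,X)\longrightarrow Q
\]
for the induced map. The construction commutes with reduction modulo $\fq$.

Let $s$ be a nonzero element of the socle of $Q$. Multiplication by $s$ induces
an injective map $k\to Q$ and a morphism $\overline E\to E$. The form on $E^n$
is $Q$-linear, so
\begin{equation}\label{e:socle}
\langle s\varphi,w\rangle=s\langle\varphi,\overline w\rangle
\qquad\text{for every}\quad\varphi\in\Ext^n_R(\overline X,\overline X)\,.
\end{equation}
\end{chunk}

\begin{lemma}\label{l:cyclic}
Let $Y$ and $Y'$ be bounded complexes of finite $R$-modules, and let $v$ be a
cycle of degree $n$ in the Hochschild complex of $R$ over $k$. For every
morphism $\alpha\colon Y\to Y'$ in $\D(R)$ and every
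$\psi\in\Ext^n_R(Y',Y)$ one has
$\langle\alpha\psi,v\rangle=\langle\psi\alpha,v\rangle$.
\end{lemma}

\begin{proof}
Suppose first that $\alpha$ is a morphism of complexes. Represent $\psi$ by a
cocycle with values in $\Hom_k(Y',Y)$. The classes $\alpha\psi$ and
$\psi\alpha$ are represented by composing its values with $\alpha$. As $\alpha$
is $R$-linear, $\str(b\alpha\varphi)=\str(b\varphi\alpha)$ holds for $b\in R$
and $\varphi\in\Hom_k(Y',Y)$. This proves the equality.

In general, write $\alpha=\beta\gamma^{-1}$, where $\beta$ and $\gamma$ are
morphisms of bounded complexes of finite modules and $\gamma$ is a
quasi-isomorphism. Applying the first case to $\beta$ and to $\gamma$ shows
that both sides are equal to $\langle\gamma^{-1}\psi\beta,v\rangle$.
\end{proof}

The surjection $T\to k$ induces a morphism from $T\otimes_{\env T}B$ to
$k\otimes_{\env T}B$. The homology of the latter complex is $\Tor^R(k,k)$,
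because $B\otimes_Tk$ is a free resolution of $k$ over $R$.

\begin{lemma}\label{l:cycles}
For each $j\ge0$ there are $\binom{c+j-1}{j}$ cycles of degree $e+2j$ in
$T\otimes_{\env T}B$ whose images in $\Tor^R_{e+2j}(k,k)$ are linearly
independent.
\end{lemma}

\begin{proof}
In the polynomial ring $Q[\xi',\xi'']$ write
\[
f_h(\xi')-f_h(\xi'')=\sum_{i=1}^e f_{hi}(\xi',\xi'')(\xi'_i-\xi''_i)
\qquad\text{for}\quad h=1,\dots,c\,.
\]
Adjoin to $\env T$ exterior variables $U_1,\dots,U_e$ of degree $1$ and divided
power variables $V_1,\dots,V_c$ of degree $2$, with
\[
\partial U_i=x_i\otimes1-1\otimes x_i
\qquad\text{and}\qquad
\partial V_h=\sum_{i=1}^e f_{hi}(x\otimes1,1\otimes x)\,U_i\,.
\]
Since $f_h(x)=0$, this defines a DG algebra $G$. It is a complex of free
$\env T$-modules with $\HH_0(G)=T$, so there is a morphism
$\alpha\colon G\to B$ inducing the identity on $T$.

In $T\otimes_{\env T}G$ one has $\partial U_i=0$, and each $\partial V_h$ is a
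linear combination of the $U_i$. Therefore every monomial
\begin{equation}\label{e:monomials}
U_1\cdots U_e\,V_1^{(j_1)}\cdots V_c^{(j_c)}
\qquad\text{with}\quad j_1+\dots+j_c=j
\end{equation}
is a cycle in $T\otimes_{\env T}G$. We take the images of these monomials under
$T\otimes_{\env T}\alpha$.

To see that they are independent, apply $-\otimes_Tk$ to $\alpha$, using the
second factor of $\env T$. The source becomes the DG algebra
$R\langle U,V\rangle$ with
\[
\partial U_i=\overline x_i
\qquad\text{and}\qquad
\partial V_h=\sum_i\overline f_{hi}(\overline x,0)\,U_i\,.
\]
In $k[\xi]$ one has $\overline f_h=\sum_i\overline f_{hi}(\xi,0)\xi_i$. Thus
the classes of the cycles $\partial V_h$ form a basis of the first homology of
the Koszul complex $R\langle U\rangle$. It follows that $R\langle U,V\rangle$
consists of the first two steps of an acyclic closure $F$ of $k$ over $R$. By
the theorem of Gulliksen and Schoeller, $F$ is a minimal free resolution; see
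\cite[6.3.5]{Av98}. So the monomials \eqref{e:monomials} are linearly
independent in $k\otimes_RF=\Tor^R(k,k)$.

Finally, $\alpha\otimes_Tk$ is homotopic to the composition of the inclusion
$R\langle U,V\rangle\subseteq F$ with a homotopy equivalence
$F\to B\otimes_Tk$, as both morphisms lift the identity of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{t:trace}}]
Set $n=e+2j$, and let $w_1,\dots,w_N$ be the cycles provided by
Lemma~\ref{l:cycles}. Choose morphisms $\iota\colon\Shift^mk\to\overline X$ and
$\pi\colon\overline X\to\Shift^mk$ in $\D(R)$ with $\pi\iota=\operatorname{id}$.

As $\End_k(\Shift^mk)=k$, the form $\langle-,\overline w_i\rangle$ on
$\Ext^n_R(\Shift^mk,\Shift^mk)$ is, up to sign, evaluation on the image of
$w_i$ in the dual space $\Tor_n^R(k,k)$. These $N$ forms are therefore linearly
independent. Lemma~\ref{l:cyclic} and \eqref{e:socle} give
\[
\langle s(\iota\psi\pi),w_i\rangle
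=s\langle\iota\psi\pi,\overline w_i\rangle
=s\langle\psi,\overline w_i\rangle
\qquad\text{for}\quad\psi\in\Ext^n_R(\Shift^mk,\Shift^mk)\,.
\]
Hence the image of $\psi\mapsto s(\iota\psi\pi)$ is a $k$-vector space of rank
at least $N$.
\end{proof}

\section{Koszul complexes of syzygies}\label{s:koszul}

In this section $(R,\fm,k)$ is an artinian local ring with $e=\edim R\ge1$, and
$K^R$ is the Koszul complex on a minimal generating set of $\fm$. We write
$\Omega^sM$ for the $s$th syzygy in a minimal free resolution of $M$.

We say that $R$ is \emph{splitting} if, for every finite $R$-module $M$ that is
not free, some shift of $k$ is a direct summand of
$K^R\otimes_R\Omega^{e+1}M$ in $\D(R)$.

Summands $k$ of the syzygies themselves are studied by Dao and Eisenbud
\cite{DE}. Passing to Koszul complexes gives more summands, and costs nothing
in a family, because Koszul complexes always lift.

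\begin{proposition}\label{p:splitting}
\begin{enumerate}
\item[\rm(1)] If the socle of $R$ is not contained in $\fm^2$, then $R$ is
splitting.
\item[\rm(2)] If $R$ is Golod, then it is splitting.
\item[\rm(3)] Assume that $R$ is not Gorenstein, that $e\le3$, and that
$R=P_0/I$ with $P_0=k[[\xi_1,\dots,\xi_e]]$. Either $R$ is splitting, or $e=3$
and some nonzero $z\in I$ satisfies $\pd_{P_0/(z)}R=2$.
\end{enumerate}
\end{proposition}

Parts (2) and (3) rely on the two structure theorems recalled next. They are
used for a related purpose in \cite{AINS}.

\begin{chunk}\label{golod}
If $R$ is Golod, then $K^R$ is linked by quasi-isomorphisms of DG algebras to a
trivial extension $k\ltimes W$ with zero differential, where $W$ is a graded
vector space concentrated in positive degrees; see \cite[2.3]{Av86}. Since
$e\ge1$, one has $W\ne0$.
\end{chunk}

\begin{chunk}\label{three}
Let $e\le3$ and $R=P_0/I$ as in (3). The minimal free resolution $F$ of $R$
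over $P_0$ has a structure of graded-commutative DG algebra in which elements
of odd degree square to zero; see \cite{BE}. The maps
$K^R\leftarrow K^{P_0}\otimes_{P_0}F\to k\otimes_{P_0}F$ are
quasi-isomorphisms of DG algebras. Set $A=k\otimes_{P_0}F$.

The algebras $A$ are classified by Weyman \cite{We} and by Avramov, Kustin, and
Miller \cite{AKM}; see \cite[1.3]{Av12}. If $R$ is not a complete intersection,
then $A=A'\ltimes W$ with $A'_+W=0$. For $e=2$ one has $A'=k$. For $e=3$ one of
the following holds:
\begin{itemize}
\item class $\mathbf T$: one has $A'_3=0$;
\item class $\mathbf B$: one has $\rank_kA'_1=2$;
\item class $\mathbf G$: one has $\rank_kA'_3=1$;
\item class $\mathbf H$: the algebra $A'$ is the tensor product of a graded
algebra and an exterior algebra on one element of degree $1$.
\end{itemize}
\end{chunk}

\begin{lemma}\label{l:summand}
Assume that $K^R$ is linked by quasi-isomorphisms of DG algebras to a
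non-negatively graded algebra $A$ with zero differential and $A_0=k$. If some
homogeneous element $u\in A_+\smallsetminus A_+^2$ satisfies $A_+u=0$, then $R$
is splitting.
\end{lemma}

\begin{proof}
Let $F$ be a minimal free resolution of a non-free finite module $M$. As $R$ is
artinian, $F_i\ne0$ holds for all $i\ge0$. The exact sequence of DG
$K^R$-modules
\[
0\to K^R\otimes_RF_{\le e}\to K^R\otimes_RF\to K^R\otimes_RF_{>e}\to0
\]
corresponds, under the equivalence $\D(K^R)\simeq\D(A)$, to an exact triangle
\[
G'\longrightarrow G\longrightarrow G''\xrightarrow{\ \gamma\ }\Shift G'\,.
\]
The equivalence preserves $k$, homology, and $\Tor(k,-)$. Since
$F_{>e}\simeq\Shift^{e+1}\Omega^{e+1}M$, it suffices to find a shift of $k$ as
a direct summand of $G''$ in $\D(A)$.

Choose $G'$ and $G''$ semifree and minimal, so that
$\partial G'\subseteq A_+G'$ and $\partial G''\subseteq A_+G''$, and represent
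$\gamma$ by a morphism of DG modules. Applying $\Tor^{K^R}(k,-)$ to the exact
sequence gives the split exact sequence
$0\to k\otimes F_{\le e}\to k\otimes F\to k\otimes F_{>e}\to0$. We conclude
that $G'$ has a basis in degrees at most $e$, that this basis contains an
element $b$ of degree $e$, and that $\gamma(G'')\subseteq A_+\Shift G'$.

Set $n=e+|u|$. As $A_+u=0$, the element $ub$ is a cycle annihilated by $A_+$.
It defines a morphism $\nu\colon\Shift^nk\to G'$. The homology of $G$ is that
of $K^R\otimes_RM$, so it vanishes in degrees greater than $e$. Since $n>e$,
every morphism $\Shift^nk\to G$ in $\D(A)$ is zero. Thus
$\Shift\nu=\gamma\rho$ holds for some $\rho\colon\Shift^{n+1}k\to G''$ in
$\D(A)$.

Let $h\in G''_{n+1}$ be a cycle representing $\HH(\rho)(1)$. Then
\[
\gamma(h)=\pm ub+\partial b'\qquad\text{for some}\quad b'\in G'_{n+1}\,.
\]
For degree reasons $b'$ lies in $A_+G'$, and hence $\partial b'\in A_+^2G'$. If
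$h$ were in $A_+G''$, then $\gamma(h)$ would be in $A_+^2G'$, and so would
$ub$. This is impossible, because $b$ is a basis element and $u\notin A_+^2$.

Consequently, there is a morphism $G''\to G''/A_+G''\to\Shift^{n+1}k$ sending
$h$ to $1$. Its composition with $\rho$ is bijective in homology, so $\rho$ is
a split monomorphism.
\end{proof}

\begin{proof}[Proof of Proposition \emph{\ref{p:splitting}}]
(1) Let $u\notin\fm^2$ be a socle element, let $F$ be a minimal free resolution
of a non-free module $M$, and set $N=\Omega^{e+1}M$. Then
$uF_e\subseteq N\subseteq\fm F_e$. For a basis element $b$ of $F_e$, the
element $ub$ lies in the socle of $N$ but not in $\fm N$. Thus $k$ is a direct
summand of $N$, and so $K^R\otimes_Rk$ is a direct summand of
$K^R\otimes_RN$. It remains to note that $K^R\otimes_Rk$ has zero differential.

(2) In view of \ref{golod}, Lemma~\ref{l:summand} applies to any nonzero
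homogeneous $u\in W$.

(3) Use the notation of \ref{three}. If $W\ne0$, then Lemma~\ref{l:summand}
applies in the same way. Assume $W=0$. As $R$ is artinian and not Gorenstein,
one has $e\ge2$, $\rank_kA_1\ge e$, and $\rank_kA_e\ge2$. These inequalities
exclude the case $e=2$ and the classes $\mathbf T$, $\mathbf B$, and
$\mathbf G$. So $e=3$, and $A$ is free over the exterior algebra on some
element of $A_1$.

Lift this element to $v\in F_1$ and set $z=\partial v$; it is a minimal
generator of $I$. By Nakayama's Lemma, $F$ is free as a graded module over the
Koszul complex $P_0\langle v\rangle$, and hence is semifree over it. As
$P_0\langle v\rangle\to P_0/(z)$ is a quasi-isomorphism,
$F\otimes_{P_0\langle v\rangle}P_0/(z)$ is a finite free resolution of $R$ over
$P_0/(z)$. The Auslander--Buchsbaum Equality now gives $\pd_{P_0/(z)}R=2$.
\end{proof}

\section{Flat local homomorphisms}\label{s:local}

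\begin{chunk}\label{local}
In this section $(Q,\fq,k)\to T$ is a flat local homomorphism that induces an
isomorphism of residue fields. Its closed fiber $R=T/\fq T$ is assumed to be
Cohen-Macaulay. We fix a system of parameters $\bx$ of $R$ and set
$e=\edim R/(\bx)$.
\end{chunk}

\begin{theorem}\label{t:modules}
Assume that $R/(\bx)$ is splitting. Let $M$ be a finite $T$-module, flat over
$Q$, such that $M/\fq M$ is maximal Cohen-Macaulay and not free over $R$.

For every $a\ge1$ one has $\Ext^i_T(M,M\oplus T)\ne0$ for some $i$ with
\[
a\le i\le a+3e+2+\depth T\,.
\]
\end{theorem}

\begin{theorem}\label{t:canonical}
Assume that $R$ is not Gorenstein, and that $R/(\bx)$ is splitting or $e\le3$.
Let $C$ be a finite $T$-module, flat over $Q$, such that $C/\fq C$ is a
canonical module for $R$.

For every $a\ge1$ one has $\Ext^i_T(C,T)\ne0$ for some $i$ with
\[
a\le i\le a+3e+2+\depth T\,.
\]
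\end{theorem}

The proofs come after three preparatory steps. They use the following form of
the fiberwise criterion for exactness; see \cite[22.5]{Ma} or
\cite[Tag 00MI]{St}.

\begin{chunk}\label{fiberwise}
Let $Q\to P$ be a flat local homomorphism and $0\to G_m\to\dots\to G_0$ a
complex of finite $P$-modules that are flat over $Q$. If
$\HH_i(G\otimes_Qk)=0$ for $i>0$, then $\HH_i(G)=0$ for $i>0$ and $\HH_0(G)$ is
flat over $Q$.
\end{chunk}

\begin{chunk}\label{reduction}
We reduce to the situation of \ref{finite}. Let $M$ be a finite $T$-module,
flat over $Q$, with $M/\fq M$ maximal Cohen-Macaulay. Lift $\bx$ to $T$, choose
a maximal $Q$-regular sequence $\bz$, and set
\[
Q'=\widehat Q/(\bz)\,,\qquad T'=\widehat T/(\bx,\bz)\,,\qquad
M'=M\otimes_TT'\,.
\]
By \ref{fiberwise}, the sequence $\bx,\bz$ is regular on $\widehat T$ and on
$\widehat M$, and both $T'$ and $M'$ are flat over $Q'$. The length of this
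sequence is $\depth T$. The ring $Q'$ is complete of depth zero. The closed
fiber of $T'$ is $R/(\bx)$, which has finite rank over $k$. So $T'$ and $M'$
are finite over $Q'$, by \cite[8.4]{Ma}, and hence free.

Let $L$ denote $M$ or $T$, and set $L'=L\otimes_TT'$. One has
$\Ext_{T'}(M',L')\cong\Ext_{\widehat T}(\widehat M,L')$. Factoring out one
element of the regular sequence at a time, we obtain the implication
\begin{equation}\label{e:reduction}
\Ext^i_T(M,L)=0\ \text{ for }\ n\le i\le n+\depth T
\quad\Longrightarrow\quad\Ext^n_{T'}(M',L')=0\,.
\end{equation}
\end{chunk}

\begin{lemma}\label{l:syzygy}
Let $M$ be a finite $T$-module, let $\by$ be a sequence of $m$ elements of $T$,
and set $X=\Kos(\by;T)\otimes_T\Omega^sM$. For $n>m$ the module
$\Ext^n_T(X,X)$ has a finite filtration whose factors are subquotients of the
modules
\[
\Ext^i_T(M,M\oplus T)\qquad\text{with}\quad n-m\le i\le n+m+s\,.
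\]
The number of factors is bounded independently of $n$.
\end{lemma}

\begin{proof}
Set $N=\Omega^sM$. Filtering both copies of $X$ by their terms, we see that
$\Ext^n_T(X,X)$ has a filtration by subquotients of the modules
$\Ext^i_T(N,N)$ with $|i-n|\le m$. For these $i$ one has $i\ge1$, and so
$\Ext^i_T(N,N)\cong\Ext_T^{i+s}(M,N)$. Let $F$ be the minimal free resolution
of $M$. The exact sequences
\[
\Ext_T^{i+h}(M,\Omega^hM)\to\Ext_T^{i+h+1}(M,\Omega^{h+1}M)
\to\Ext_T^{i+h+1}(M,F_h)
\]
for $h=0,\dots,s-1$ complete the proof.
\end{proof}

\begin{proposition}\label{p:finite}
Let $Q$, $T$, $R$, $e$, and $c$ be as in \emph{\ref{finite}}, and assume that
$R$ is splitting. Let $M$ be a $T$-module, finite free over $Q$, such that
$M/\fq M$ is not free over $R$. For every $j\ge1$ one then has
\[
E_j=\bigoplus_{i=2j}^{2j+3e+1}\Ext^i_T(M,M\oplus T)\ne0\,.
\]
If $Q$ is artinian, then there is a real number $\varepsilon>0$ such that
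$\length E_j\ge\varepsilon\binom{c+j-1}{j}$ holds for all $j\ge1$.
\end{proposition}

\begin{proof}
Set $X=\Kos(x_1,\dots,x_e;T)\otimes_T\Omega^{e+1}M$, with $x_1,\dots,x_e$ as in
\ref{finite}. As $M$ and $T$ are free over $Q$, so are the syzygies of $M$, and
they reduce modulo $\fq$ to those of $M/\fq M$. Thus
$\overline X\cong K^R\otimes_R\Omega^{e+1}(M/\fq M)$ has a shift of $k$ as a
direct summand. Now combine Theorem~\ref{t:trace} with Lemma~\ref{l:syzygy},
applied with $m=e$, $s=e+1$, and $n=e+2j$.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{t:modules}}]
Suppose that all the modules in question vanish. By \eqref{e:reduction}, one
has $\Ext^i_{T'}(M',M'\oplus T')=0$ for $a\le i\le a+3e+2$. The closed fiber of
$M'$ is $M/(\fq,\bx)M$. It is not free, because $\bx$ is regular on the
non-free module $M/\fq M$. This contradicts Proposition~\ref{p:finite}, applied
with $2j\in\{a,a+1\}$.
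\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{t:canonical}}]
Suppose that the assertion fails. By \ref{reduction} we may assume that $Q$ is
complete of depth zero, that $T$ and $C$ are finite free over $Q$, and that
\begin{equation}\label{e:assumed}
\Ext^i_T(C,T)=0\qquad\text{for}\quad a\le i\le a+3e+2\,.
\end{equation}
Now $R$ is artinian and $C/\fq C\cong\Hom_k(R,k)$. The $T$-module
$\Hom_Q(C,Q)$ reduces to $R$ modulo $\fq$. It is therefore cyclic, and has the
same $Q$-rank as $T$, so it is isomorphic to $T$. We get
\begin{equation}\label{e:unique}
C\cong\Hom_Q(T,Q)\,.
\end{equation}
In particular, $\Ext^i_T(C,C)\cong\Ext^i_Q(C,Q)=0$ for $i\ge1$.

If $R$ is splitting, then \eqref{e:assumed} contradicts
Proposition~\ref{p:finite}, as $C/\fq C$ is not free. This proves the theorem
when $R/(\bx)$ is splitting. By Proposition~\ref{p:splitting}(3), it also
proves the theorem when $e\le2$.

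It remains to treat the case where $e=3$ and $R$ is not splitting. Choose a
surjection $P=Q[[\xi_1,\xi_2,\xi_3]]\to T$ of $Q$-algebras that sends the
$\xi_i$ to lifts of generators of the maximal ideal of $R$. Set
$P_0=P/\fq P$. Proposition~\ref{p:splitting}(3) provides a nonzero element
$z_0$ in the kernel of $P_0\to R$ with $\pd_{P_0/(z_0)}R=2$. As $T$ is flat
over $Q$, this element lifts to some $z$ in the kernel of $P\to T$.

The ring $P'=P/(z)$ is flat over $Q$, by \ref{fiberwise}. The minimal free
resolution of $T$ over $P'$ thus reduces to that of $R$ over $P_0/(z_0)$, so it
has the form
\[
0\to(P')^q\xrightarrow{\ \Phi'\ }(P')^{q+1}\to P'\to T\to0\,.
\]
The Hilbert--Burch Theorem \cite[1.4.17]{BH} gives $T=P'/bI_q(\Phi')$ for some
$b\in P'$. The element $b$ is a unit, because $R$ is artinian and
$\dim P_0/(z_0)=2$. Lift $\Phi'$ to a matrix $\Phi$ over $P$, and set
\[
T_1=P/I_q(\Phi)\,,\qquad C_1=\operatorname{Coker}(\Phi^{\mathsf T})\,,\qquad
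R_1=T_1/\fq T_1\,.
\]
Then $C_1$ is a $T_1$-module and $T=T_1/(z)$.

Since $R_1/(z_0)=R$ is artinian, the ideal $I_q(\Phi)P_0$ has grade at least
$2$. Hence the Hilbert--Burch complex of $\Phi$ and its dual both become
acyclic modulo $\fq$. It follows that $R_1$ is Cohen-Macaulay of dimension one,
with canonical module $C_1/\fq C_1$ and parameter $z_0$. By \ref{fiberwise},
the modules $T_1$, $C_1$, and $C_1/zC_1$ are flat over $Q$, and $z$ is regular
on $T_1$ and on $C_1$. The closed fiber of $C_1/zC_1$ is a canonical module for
$R$, so the argument for \eqref{e:unique} gives $C_1/zC_1\cong C$. Therefore
there are inclusions
\[
\Ext^i_{T_1}(C_1,T_1)/z\Ext^i_{T_1}(C_1,T_1)\subseteq
\Ext^i_{T_1}(C_1,T)\cong\Ext^i_T(C,T)\,.
\]
From \eqref{e:assumed} and Nakayama's Lemma we get $\Ext^i_{T_1}(C_1,T_1)=0$
for $a\le i\le a+11$.

On the other hand, $R_1$ is not Gorenstein and has embedding dimension $3$. By
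prime avoidance it has a parameter outside the square of its maximal ideal, and
the quotient by that parameter has embedding dimension $2$. As $\depth T_1=1$,
the case $e=2$ of the theorem gives $\Ext^i_{T_1}(C_1,T_1)\ne0$ for some $i$
with $a\le i\le a+9$. This is the desired contradiction.
\end{proof}

\begin{chunk}\label{linear}
By prime avoidance, $\bx$ can be chosen to be part of a minimal generating set
of the maximal ideal of $R$. For such a choice one has $e=\codim R$, and
$R/(\bx)$ is Golod if $R$ is; see \cite[5.2.4]{Av98}.
\end{chunk}

\begin{corollary}\label{c:AR}
Assume that $R$ is Golod, and let $M$ be a finite $T$-module that is flat over
$Q$. If $\Ext^i_T(M,M\oplus T)=0$ for all $i\gg0$, then $\pd_TM$ is finite.
\end{corollary}

\begin{proof}
Set $N=\Omega^{\dim R}M$. It is flat over $Q$, and $N/\fq N$ is zero or maximal
Cohen-Macaulay. Lemma~\ref{l:syzygy}, with $\by$ empty, and dimension shifting
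give $\Ext_T^i(N,N\oplus T)=0$ for $i\gg0$.

If $R$ is regular, then $N/\fq N$ is free. Otherwise, choose $\bx$ as in
\ref{linear}; then $N/\fq N$ is free by Proposition~\ref{p:splitting}(2) and
Theorem~\ref{t:modules}. As $N$ is flat over $Q$, it is free over $T$.
\end{proof}

\section{Gorenstein homomorphisms}\label{s:gorenstein}

We return to the notation of the introduction. The passage from $\env S$ to $S$
is provided by results of Avramov and Iyengar.

\begin{chunk}\label{AI}
One has $\pd_{P_{\fn\cap P}}S_\fn=\pd_PS=g$ for every $\fn\in\Spec S$; see
\cite[4.2]{AI}. Set $C=\Ext^g_P(S,\bigwedge^d_P\Omega_{P|K})$. By
\cite[4.5]{AI} and its proof, there are isomorphisms
\begin{equation}\label{e:AI}
\Ext^n_{\env S}(S,\env S)\cong\Ext^{n-t}_S(C,S)
\qquad\text{for all}\quad n\in\mathbb Z\,.
\end{equation}
If $\sigma$ is Gorenstein, then these modules vanish for $n\ne t$; see
\cite[Theorem 3]{AI}.
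\end{chunk}

\begin{lemma}\label{l:base}
Let $R$ be a geometric local fiber of $\sigma$ over $\fp$. Then $R$ is
Cohen-Macaulay, with $\dim R=t$ and $\codim R\le g$. Moreover, there are a flat
local homomorphism $Q\to T$ as in \emph{\ref{local}}, with closed fiber $R$,
and a flat homomorphism $S\to T$, such that
\begin{enumerate}
\item[\rm(1)] $\depth T=\depth K_\fp+t$;
\item[\rm(2)] the module $C\otimes_ST$ is flat over $Q$, and its closed fiber
is a canonical module for $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $l$ be the residue field of $R$. There is a flat local homomorphism
$K_\fp\to Q$ of noetherian rings with $Q/\fp Q=l$; see
\cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}. Let $T$ and $\widetilde P$ be the
localizations of $S\otimes_KQ$ and $P\otimes_KQ$ at the given rational point.
The maps $S\to T$ and $Q\to T$ are flat, and the closed fiber of the latter is
$R$.

The ring $R$ is Cohen-Macaulay, because for algebras essentially of finite type
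over a field this property is preserved by field extensions. The ring
$P_0=\widetilde P\otimes_Ql$ is the local ring at a rational point of an
essentially smooth $l$-algebra of relative dimension $d$. Hence it is regular
of dimension $d$.

Let $F$ be a minimal free resolution of $T$ over $\widetilde P$. By \ref{AI} and
flat base change, it has length $g$, and $C\otimes_ST$ is the cokernel of
$F_{g-1}^*\to F_g^*$, where $(-)^*=\Hom_{\widetilde P}(-,\widetilde P)$. Since
$T$ is flat over $Q$, the complex $F\otimes_Ql$ is a minimal free resolution of
$R$ over $P_0$. Thus $R$ is a perfect $P_0$-module of grade $g$. This gives
$\dim R=d-g=t$ and $\codim R\le g$. It also shows that $F^*\otimes_Ql$ is, up
to a shift, a resolution of a canonical module for $R$. Now (2) follows from
\ref{fiberwise}. Finally, (1) follows from the additivity of depth along the
flat local maps $K_\fp\to Q\to T$.
\end{proof}

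\begin{proof}[Proof of Theorem \emph{\ref{i:fiber}}]
Take $Q\to T$ as in Lemma~\ref{l:base}. In cases (a) and (b), choose $\bx$ as
in \ref{linear}; in case (c), use the given system of parameters. In case (a)
one has $e\le3$. In the other two cases $R/(\bx)$ is splitting, by
Proposition~\ref{p:splitting}.

Theorem~\ref{t:canonical} applies to $C\otimes_ST$ and the integer $a-t\ge1$.
It yields an integer $i$ with $a-t\le i\le a-t+3e+2+\depth T$ and
\[
\Ext^i_S(C,S)\otimes_ST\cong\Ext^i_T(C\otimes_ST,T)\ne0\,.
\]
By \eqref{e:AI} and Lemma~\ref{l:base}(1), the integer $n=i+t$ has the required
properties.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{i:three}}]
Condition (i) implies (ii) and (iii), by \ref{AI}.

Assume that $\sigma$ is not Gorenstein at some $\fn\in\Spec S$, and set
$\fp=\fn\cap K$ and $l=k(\fn)$. Let $R$ be the localization of $S\otimes_Kl$ at
the kernel of the natural map to $l$. It is a geometric local fiber of
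$\sigma$. It is not Gorenstein, since it is faithfully flat over
$S_\fn/\fp S_\fn$. By Lemma~\ref{l:base} one has $\codim R\le g\le3$.

Theorem~\ref{i:fiber} now shows that any $\depth K_\fp+t+12$ consecutive
integers greater than $t$ include an $n$ with $\Ext^n_{\env S}(S,\env S)\ne0$.
Thus (ii) fails. As $\depth K_\fp\le\dim K_\fp\le\dim S_\fn$, so does (iii).
\end{proof}

\begin{remark}
When $K$ is Gorenstein, $C$ is locally a canonical module for the
Cohen-Macaulay ring $S$; see \cite[4.5(3)]{AI}. Theorem~\ref{i:fiber} then
gives $\Ext^i_S(C,S)\ne0$ for infinitely many $i$. So Tachikawa's conjecture
holds for $S$, even in its eventual form, as soon as $S$ admits one such map
$\sigma$ from a Gorenstein ring with a fiber as in that theorem.
\end{remark}

We close by indicating where the hypothesis on the fiber enters. In
Theorem~\ref{t:trace} the summand $k$ serves only to produce self-extensions of
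$\overline X$ with nonzero trace against the cycles \eqref{e:monomials}. Any
other source of such self-extensions, for a Koszul complex on a syzygy of the
canonical module, would give the same conclusion. We do not know how to find
them in general. For the non-splitting rings of codimension three we had to
lift a hypersurface section instead, and that argument depends on the
Hilbert--Burch Theorem.

\end{document}
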